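\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\def\R{\mathbb R}
\def\Re{\mathfrak{Re}}
\def\We{\mathfrak{We}}
\def\div{\operatorname{div}}
\def\tr{\operatorname{tr}}
\def\E{\mathcal E}
\def\Hc{\mathcal H}
\def\M{\mathcal M}
\def\N{\mathcal N}
\def\W{\mathcal W}
\def\Y{\mathcal Y}
\def\Gs{\mathcal G}
\def\ub{\overline u}
\def\Gb{\overline G}
\def\Bb{\overline B}
\def\Db{\overline D}
\def\d{\,\mathrm d}
\newcommand{\proof}{\noindent{\bf Proof~~}}
\newcommand{\cqfd}{\hfill$\square$\par\medskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}

\begin{center}
{\Large\bf Unconditional stability results for Oldroyd-B and Lodge fluids}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent We give an explicit criterion under which a steady flow of an Oldroyd-B fluid attracts all motions of finite energy, however large, at an exponential rate. It holds for every sufficiently slow flow in two or three dimensions. For small Weissenberg numbers we recover Serrin's Newtonian threshold.
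\end{abstract}

\section{Introduction}

This paper extends the energy theory of hydrodynamic stability to the Oldroyd-B fluid, whose conformation tensor $B$ obeys
\begin{equation}\label{eq:OB}
\We\big(\partial_tB+u\cdot\nabla B-(\nabla u)B-B(\nabla u)^T\big)+B-I=0 .
\end{equation}
For the Navier--Stokes equations, Serrin~\cite{Serrin} proved that below an explicit Reynolds number a steady flow attracts every other motion. We ask whether the same holds for~\eqref{eq:OB}: when the fluid is driven weakly, do perturbations of \emph{arbitrary size} die out?

\smallskip\noindent
Small steady flows exist~\cite{Renardy85,FGO}, and there are stability results for small perturbations~\cite{GS1,Renardy95} and for one-dimensional ones~\cite{GS2}. For large perturbations, the free energy gives convergence to the state of rest~\cite{JLLO,HL}. Jourdain, Le Bris, Leli\`evre and Otto~\cite{JLLO} studied convergence to a driven steady state. Apart from one-dimensional shearing motions, their results in that direction concern finitely extensible springs, and leave out the Hookean springs which lead to~\eqref{eq:OB}. Doering, Eckhardt and Schumacher~\cite{DES} identified obstructions to an energy theory for~\eqref{eq:OB}. The closest later results are those of Dostal\'{\i}k, Pr\r{u}\v{s}a and T\r{u}ma~\cite{DPT} for the Giesekus fluid, whose relaxation is quadratic, and of Binns and Wynn~\cite{BW} for the plane Couette flow of an Oldroyd-B fluid, whose steady stress is constant in space. To our knowledge, the question has remained open for general driven flows, even arbitrarily slow ones. The same is true of the uniqueness of slow steady flows among solutions of arbitrary size.

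\smallskip\noindent
We answer both questions positively. There are two difficulties.

$\bullet$ The energy controls $B$ in $L^1$ and $\nabla u$ in $L^2$, so it does not control their product. A relative energy must cancel this product exactly. We use the idea of Chupin~\cite{Chupin}, who treats integral laws by taking as unknown the deformation gradient $G(s,t,x)$, transported in time and in an age variable~$s$. The elastic energy is quadratic in $G$, and the squared distance between two \emph{histories} has the required cancellation.

$\bullet$ One bilinear term survives. A direct estimate of it would require a small polymer viscosity. However, each column of $G$ is divergence free at each age. This allows us to move a derivative onto the steady history, and the term becomes small for every slow flow.

\smallskip\noindent
The relative energy method goes back to Dafermos~\cite{Dafermos}. For a single deformation gradient without relaxation, it was used to prove weak-strong uniqueness in~\cite{HW,Kalousek}. The analogy between the Oldroyd-B stress and a sum of magnetic stresses is due to Ogilvie and Proctor~\cite{OP}. Global weak solutions for large data are not available in the literature (see the discussion in~\cite{LLY}). We therefore work in a larger class, with a defect measure as in~\cite{Kalousek,DS}. It contains all strong solutions, and we prove global existence in it.\\[0.3cm]
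{\bf Organization of the paper --}
Section~\ref{s:model} describes the model and some examples, and Section~\ref{s:results} states the theorems. Global solutions are constructed in Section~\ref{s:exist}. The central inequality is proved in Section~\ref{s:rel} and applied in Sections~\ref{s:stab} and~\ref{s:We}. Section~\ref{s:concl} lists what remains open. An estimate on steady histories is given in the appendix.

\section{Governing equations}\label{s:model}

\subsection{Conservation principles}

Let $d\in\{2,3\}$ and $\Omega=\mathbb T^\ell\times\Omega'$, where $0\le \ell<d$, $\mathbb T^\ell$ is a flat torus and $\Omega'\subset\R^{d-\ell}$ is a smooth bounded domain. This includes closed vessels, periodic channels and periodic pipes. We write $(\nabla u)_{ij}=\partial_ju_i$. In dimensionless form,
\begin{equation}\label{eq:NS}
\Re\,(\partial_tu+u\cdot\nabla u)+\nabla \pi-(1-\omega)\Delta u=\frac{\omega}{\We}\div B+f,\qquad \div u=0,\qquad u|_{\partial\Omega}=U|_{\partial\Omega}.
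\end{equation}
Here $\Re\ge0$, $\We>0$ and $0<\omega<1$. The force $f$ and the field $U$ do not depend on time, and $U$ is tangent to the walls.

\subsection{The age variable}

Following~\cite{Chupin}, up to a transposition, we introduce $G(s,t,x)$ through
\begin{equation}\label{eq:G}
\partial_tG+\frac1\We\partial_sG+u\cdot\nabla G=(\nabla u)G,\qquad G|_{s=0}=I,\qquad G|_{t=0}=G_0 ,
\end{equation}
and we set
\begin{equation}\label{eq:B}
B=\int_0^\infty m(s)\,GG^T\d s+\rho .
\end{equation}
The memory $m$ is always assumed to satisfy
\begin{itemize}
\item[(A)] $m\in C^1([0,\infty))$, $m>0$, $\int_0^\infty m=1$, and $k:=-m'/m$ is bounded with $k\ge1$.
\end{itemize}
In particular $m(s)\le m(0)e^{-s}$ and $\int_s^\infty m\le \min\{m(s),e^{-s}\}$.

Let $X(t,t',\cdot)$ be the flow of $u$ from time $t'$ to time $t$, and let $F(t,t',x)=(\nabla X)(t,t',X(t',t,x))$. The solution of~\eqref{eq:G}, and the tensor $\rho$, are given by
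\begin{equation}\label{eq:lift}
\begin{aligned}
G(s,t,x)&=\begin{cases}F(t,t-\We\,s,x)&\text{if }\We\,s<t,\\ F(t,0,x)\,G_0\big(s-t/\We,X(0,t,x)\big)&\text{if }\We\,s>t,\end{cases}\\
\rho(t,x)&=e^{-t/\We}F(t,0,x)\,\rho_0(X(0,t,x))\,F(t,0,x)^T ,
\end{aligned}
\end{equation}
where $\rho_0$ is symmetric and nonnegative.

For $\rho_0=0$, the law~\eqref{eq:B} is that of Lodge~\cite{Lodge}, which includes the multi-mode Oldroyd-B fluids. For $m=e^{-s}$, the formulas~\eqref{eq:B}--\eqref{eq:lift} are Duhamel's formula for~\eqref{eq:OB}. Every nonnegative initial tensor $B_0$ is then allowed: take $G_0=0$ and $\rho_0=B_0$.

\subsection{Three numbers attached to a steady velocity}

For a time-independent velocity $\ub$, its steady history $\Gb(s,x)$ and its conformation tensor are defined by
\begin{equation}\label{eq:Gbar}
\frac1\We\partial_s\Gb+\ub\cdot\nabla\Gb=(\nabla\ub)\Gb,\qquad\Gb|_{s=0}=I,\qquad \Bb=\int_0^\infty m\,\Gb\,\Gb^T\d s .
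\end{equation}
Let $\Db$ be the symmetric part of $\nabla\ub$. Let $\overline g_\alpha$ be the columns of $\Gb$, and put $A_\alpha=\nabla\overline g_\alpha-(\nabla\overline g_\alpha)^T$. We write $\|\cdot\|$ for the norm of $L^2(\Omega)$ and $V=\{v\in H^1_0(\Omega):\div v=0\}$. Define
\begin{equation}\label{eq:numbers}
\Lambda=\max_{\overline\Omega}\lambda_{\max}(\Db),\qquad
\mu=\sup_{v}\Big(-\int_\Omega v\cdot\Db v\Big),\qquad
K^2=\sup_{v}\sum_{\alpha=1}^d\int_0^\infty m\,\|A_\alpha v\|^2\d s ,
\end{equation}
where the suprema are over $v\in V$ with $\|\nabla v\|=1$. Serrin's criterion for a Newtonian fluid of viscosity $\nu$ reads $\Re\,\mu<\nu$. The Newtonian viscosity associated with our model is
$$\nu=1-\omega+\omega\nu_p,\qquad \nu_p=\int_0^\infty s\,m(s)\d s .$$
For the Oldroyd-B fluid, $\nu=1$.

\subsection{Examples}\label{s:ex}

For a parallel flow we have $\Gb=I+\We\,s\nabla\ub$. The bounds below follow from $\int s^2m\le2$ and the Poincar\'e inequality.

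\smallskip\noindent
{\bf Plane Couette flow --} Here $\Omega'=(0,1)$ and $\ub=x_de_1$. Then $\Lambda=1/2$ and $K=0$.

\smallskip\noindent
{\bf Plane Poiseuille flow --} Here $\Omega'=(-1,1)$ and $\ub=(1-x_d^2)e_1$. Then $\Lambda=1$ and $\sum|A_\alpha v|^2=4\We^2s^2(v_1^2+v_d^2)$, so that $K^2\le32\We^2/\pi^2$.

\smallskip\noindent
{\bf Pipe flow --} Here $\Omega'$ is the unit disc and $\ub=(1-x_2^2-x_3^2)e_1$. Then $\Lambda=1$ and $\sum|A_\alpha v|^2\le8\We^2s^2|v|^2$, so that $K^2\le16\We^2/j_0^2$. The number $j_0$ is the first zero of the Bessel function $J_0$.

\section{Main results}\label{s:results}

\subsection{Mathematical framework}

Fix $p\in(d,\infty)$. We use the following notation.
\begin{itemize}
\item $\W$ is the space of divergence-free fields in $W^{2,p}(\Omega)$ which are tangent to $\partial\Omega$, and $\W_0=\W\cap V$. Note that $\W\subset C^1(\overline\Omega)$.
\item For matrix fields, $\langle G,\eta\rangle=\int_0^\infty\!\int_\Omega m\,G:\eta\d x\d s$ and $\|G\|_m^2=\langle G,G\rangle$.
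\item $\Gs$ is the space of those $G$ with $\|G\|_m<\infty$ whose columns are divergence free in $\mathcal D'(\Omega)$ for almost every $s$.
\item $\Y$ is the space of those $\eta\in L^2(m\d s;W^{1,p}(\Omega))$ with $\|\partial_s\eta\|_m<\infty$. Smooth fields with bounded support in $s$ are dense in $\Y$.
\end{itemize}
The data satisfy $f\in L^2(\Omega)$, $U\in\W$, $G_0\in\Gs$ and $0\le\rho_0\in L^1(\Omega)$. The field $u_0-U$ lies in the $L^2$-closure of $V$; it plays no role when $\Re=0$. We put
\begin{align*}
\M(\varphi)&=\int_\Omega\big(\Re\,u\otimes u-(1-\omega)\nabla u\big):\nabla\varphi-\frac\omega\We\int_{\overline\Omega} B:\nabla\varphi+\int_\Omega f\cdot\varphi,\\
\N&=\langle G,kG\rangle+\int_{\overline\Omega}\tr\rho-m(0)\,d\,|\Omega| .
\end{align*}

\noindent{\bf Strong solutions --}
A strong solution on $[0,T)$ is a field $u\in L^2_{\rm loc}([0,T);\W)$, with $\Re\,\partial_tu$ and $B$ in $L^2_{\rm loc}([0,T);L^2)$, which satisfies~\eqref{eq:NS} with $B$ given by~\eqref{eq:B}--\eqref{eq:lift}.

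\smallskip\noindent{\bf Dissipative solutions --}
A dissipative solution on $[0,T)$ is a triple $(u,G,\rho)$ with the following properties. Locally in time, $u-U\in L^2(V)$, $\Re\,u\in L^\infty(L^2)$ and $G\in L^\infty(\Gs)$. The map $\rho$ is weakly-$*$ measurable and locally bounded, with values in the nonnegative matrix measures on $\overline\Omega$. With $B$ defined by~\eqref{eq:B}, we have for all $\varphi\in\W_0$ and $\eta\in\Y$
\begin{gather}
\frac{\mathrm d}{\mathrm dt}\,\Re\int_\Omega u\cdot\varphi=\M(\varphi),\label{D1}\\
\frac{\mathrm d}{\mathrm dt}\langle G,\eta\rangle=\frac1\We\Big(m(0)\!\int_\Omega\tr\eta|_{s=0}+\langle G,\partial_s\eta-k\eta\rangle\Big)+\langle G,u\cdot\nabla\eta\rangle+\langle(\nabla u)G,\eta\rangle,\label{D2}\\
\frac{\mathrm d}{\mathrm dt}\Big(\frac\Re2\|u-U\|^2+\frac{\omega}{2\We}\int_{\overline\Omega}\tr B\Big)+(1-\omega)\|\nabla u\|^2+\frac{\omega}{2\We^2}\N\le\int_\Omega f\cdot u-\M(U).\label{D3}
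\end{gather}
A relation $y'\le h$ means that $-\int\theta'y\le\theta(0)y_0+\int\theta h$ for all nonnegative $\theta\in C^1_c([0,T))$, where $y_0$ is computed from the data. Equalities are understood in the same way. All terms make sense, because $W^{1,p}\subset L^\infty$ and $H^1\subset L^{2p/(p-2)}$.

\smallskip\noindent{\bf Steady flows --}
A steady flow is a field $\ub\in U+\W_0$ such that $\Gb\in\Y$ and $(\ub,\Bb)$ solves~\eqref{eq:NS}. To compare a dissipative solution with it, we set
\begin{equation}\label{eq:E}
v=u-\ub,\qquad\Gamma=G-\Gb,\qquad\Hc=\|\Gamma\|_m^2+\int_{\overline\Omega}\tr\rho,\qquad\E=\frac\Re2\|v\|^2+\frac{\omega}{2\We}\Hc .
\end{equation}
Since $B-\Bb=\rho+\int m\,(\Gamma\Gamma^T+\Gamma\Gb^T+\Gb\Gamma^T)\d s$, the quantity $\Hc$ controls the stress:
\begin{equation}\label{eq:BH}
\int_{\overline\Omega}|B-\Bb|\le\Hc+2\|\Gb\|_m\Hc^{1/2}.
\end{equation}

\subsection{Statements of main results}

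The first theorem shows that the class of dissipative solutions is large enough.

\begin{theorem}[global existence]\label{th:exist}
Every strong solution is dissipative. For all data as above, there is a dissipative solution on $[0,\infty)$.
\end{theorem}

Our main result puts no restriction on the size of the perturbation.

\begin{theorem}[unconditional stability]\label{th:stab}
Let $\ub$ be a steady flow such that
\begin{equation}\label{eq:crit}
2\We\,\Lambda<1\qquad\text{and}\qquad\Re\,\mu+\frac{\omega K^2}{2(1-2\We\,\Lambda)}<1-\omega .
\end{equation}
There are constants $\kappa,C>0$ such that every dissipative solution on $[0,T)$, $T\le\infty$, satisfies for almost every $t$
\begin{equation}\label{eq:decay}
\E(t)\le\E_0\,e^{-\kappa t},\qquad\int_t^T\|\nabla(u-\ub)\|^2\le C\,\E_0\,e^{-\kappa t}.
\end{equation}
The constants do not depend on the solution or on $T$. In particular, $(\ub,\Bb)$ is the only steady or time-periodic solution.
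\end{theorem}

The criterion holds for all slow flows, whatever the geometry and the polymer viscosity.

\begin{theorem}[slow flows]\label{th:slow}
For all $\Re\ge0$, $\We>0$ and $\omega\in(0,1)$ there is $\delta_0>0$ such that every $\ub\in\W$ with $\|\ub\|_{W^{2,p}}\le\delta_0$ satisfies $\Gb\in\Y$ and~\eqref{eq:crit}. Theorem~\ref{th:stab} thus applies to every steady flow of this size. For the Oldroyd-B fluid it applies to every steady solution of~\eqref{eq:OB}--\eqref{eq:NS} with such a velocity and a bounded conformation tensor.
\end{theorem}

Small steady solutions are known to exist for small forces: see~\cite{Renardy85,FGO} for the Oldroyd-B fluid and~\cite{Renardy88,Chupin} for integral laws.

In~\eqref{eq:crit}, only the solvent viscosity $1-\omega$ opposes inertia. The last theorem recovers the full viscosity $\nu$ when $\We$ is small.

\begin{theorem}[Serrin's threshold]\label{th:We}
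Let $\Re>0$, $\omega\in(0,1)$, $M>0$ and $\delta\in(0,1)$. Assume that the extension $U$ of the wall velocity is chosen so that $\Re\,\mu(U)<1-\omega$. There are $\We_0,\kappa>0$ with the following property. If $\We\le\We_0$ and if $\ub$ is a steady flow with
$$\|\ub\|_{W^{2,p}}\le M,\qquad\Re\,\mu(\ub)\le(1-\delta)\nu,$$
then every global dissipative solution satisfies $\E(t)=O(e^{-\kappa t})$ outside a null set of times.
\end{theorem}

\begin{remark}\label{rem}\rm
Some comments on these statements.

\smallskip\noindent
- By Section~\ref{s:ex}, plane Couette flow is unconditionally stable if $\We<1$ and $\Re\,\mu<1-\omega$. Plane Poiseuille flow and pipe flow are unconditionally stable if $\We<1/2$ and, respectively,
$$\Re\,\mu+\frac{16\,\omega\We^2}{\pi^2(1-2\We)}<1-\omega,\qquad\qquad\Re\,\mu+\frac{8\,\omega\We^2}{j_0^2(1-2\We)}<1-\omega .$$

\noindent
- For Couette flow, the bound $\We<1$ is optimal among dissipative solutions. Let $e=(e_1+e_d)/\sqrt2$. The triple $(\ub,\Gb,e\otimes e\d x)$ satisfies~\eqref{D1} and~\eqref{D2}, and it satisfies~\eqref{D3} exactly when $\We\ge1$. This says nothing about strong solutions.

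\smallskip\noindent
- For the Oldroyd-B fluid, \eqref{eq:decay} also gives Lyapunov stability. The tensor $\Bb$ is uniformly positive definite. If $B_0$ is uniformly close to it, then $B_0\ge(1-\varepsilon)\Bb$ with $\varepsilon$ small. The choice $G_0=\sqrt{1-\varepsilon}\,\Gb$ and $\rho_0=B_0-(1-\varepsilon)\Bb$ makes the initial value of $\Hc$ small.

\smallskip\noindent
- The assumption on $U$ in Theorem~\ref{th:We} holds with $U=0$ for fixed walls. For Couette flow, take a profile whose derivative is of size $1/\ell_0$ in wall layers of width $\ell_0$ and vanishes elsewhere. Then $\mu(U)\le C\ell_0$. This is Hopf's classical device.
\end{remark}

\section{Proof for the global existence}\label{s:exist}

We shall use the following identity. If $\gamma\in L^2$ is divergence free, $v\in H^1_0$ and $\zeta\in W^{1,p}$, then $v\cdot\zeta\in H^1_0$, and hence
\begin{equation}\label{eq:parts}
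\int_\Omega(\gamma\cdot\nabla v)\cdot\zeta=-\int_\Omega(\gamma\cdot\nabla\zeta)\cdot v .
\end{equation}

\subsection{The history of a regular velocity field}

\begin{lemma}\label{lem:lift}
Let $u\in L^2_{\rm loc}([0,T);\W)$, and define $G$, $\rho$ and $B$ by~\eqref{eq:B}--\eqref{eq:lift}. Then $G\in L^\infty_{\rm loc}([0,T);\Gs)$, the identity~\eqref{D2} holds, and
\begin{equation}\label{eq:trace}
\frac{\mathrm d}{\mathrm dt}\int_\Omega\tr B=2\int_\Omega B:\nabla u-\frac\N\We .
\end{equation}
\end{lemma}

\proof
The maps $X$ are volume-preserving $C^1$ diffeomorphisms of $\overline\Omega$, and $F$ is bounded on bounded time intervals. Since $m$ decreases, $\|G\|_m$ is locally bounded.

Each column $g$ of $G$ is the push-forward by some $X$ of a divergence-free field $g_0$, which is either a constant vector or a column of $G_0$. For $\chi\in C^1_c(\Omega)$ we thus have $\int g\cdot\nabla\chi=\int g_0\cdot\nabla(\chi\circ X)=0$.

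Let $\eta$ be smooth. In terms of the birth time $t'=t-\We\,s$ and the label $y$,
$$\langle G,\eta\rangle=\frac1\We\int_{-\infty}^t\int_\Omega\big(m\,G:\eta\big)\Big(\frac{t-t'}{\We},t,X(t,0,y)\Big)\d y\d t'.$$
For fixed $(t',y)$, the time derivative of $G$ is $(\nabla u)G$. Differentiation gives~\eqref{D2}, the term with $m(0)$ coming from the upper limit. The identity extends to $\Y$ by density.

The same computation with $|G|^2$ in place of $G:\eta$ gives the contribution of $G$ to~\eqref{eq:trace}. The contribution of $\rho$ follows from $\frac{\mathrm d}{\mathrm dt}\int\tr\rho=2\int\rho:\nabla u-\We^{-1}\int\tr\rho$.
\cqfd

For a strong solution, \eqref{D1} is the weak form of~\eqref{eq:NS}. Testing with $u-U$ gives $\frac{\mathrm d}{\mathrm dt}\frac\Re2\|u-U\|^2=\M(u)-\M(U)$, where
$$\M(u)=-(1-\omega)\|\nabla u\|^2-\frac\omega\We\int_\Omega B:\nabla u+\int_\Omega f\cdot u .$$
Adding $\omega/(2\We)$ times~\eqref{eq:trace} gives~\eqref{D3} with equality. This proves the first assertion of Theorem~\ref{th:exist}.

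\subsection{Approximate solutions}

Choose an $L^2$-orthonormal sequence $(w_j)$ in $\W_0$ whose span is dense in $\W_0$. If $\Re>0$, put $R_N=\Re$. If $\Re=0$, put $R_N=1/N$ and $u_0=U$.

For $c\in C([0,N];\R^N)$, let $z=\sum_{j\le N}c_jw_j$ and $u=U+z$. Define $B$ as in Lemma~\ref{lem:lift}, and let $\M_N$ be the corresponding form, with $R_N$ in place of $\Re$. Set
$$\Phi(c)_j(t)=\int_\Omega(u_0-U)\cdot w_j+\frac1{R_N}\int_0^t\M_N(w_j).$$
The flow and its gradient depend continuously on $c$ in the uniform norm. Writing $\int B:\nabla w_j$ in Lagrangian variables, we see that $\Phi$ is continuous. It maps bounded sets to bounded sets of Lipschitz functions, so it is compact.

Suppose that $c=\vartheta\Phi(c)$ with $0<\vartheta\le1$. Then $\frac{R_N}{2\vartheta}\frac{\mathrm d}{\mathrm dt}\|z\|^2=\M_N(z)$. We add $\omega/(2\We)$ times~\eqref{eq:trace}. The terms in $B$ combine into $\frac\omega\We\int B:\nabla U$. Moreover $\int u\otimes u:\nabla z=-\int(u\cdot\nabla U)\cdot z$, and $\N$ is bounded below. Hence
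\begin{equation}\label{eq:apriori}
\frac{\mathrm d}{\mathrm dt}\Big(\frac{R_N}{2\vartheta}\|z\|^2+\frac\omega{2\We}\int_\Omega\tr B\Big)+\frac{1-\omega}2\|\nabla z\|^2\le C\Big(1+R_N\|z\|^2+\int_\Omega\tr B\Big).
\end{equation}
The constant $C$ and the initial energy are bounded independently of $\vartheta$ and $N$. Gronwall's lemma and Schaefer's theorem give a fixed point of $\Phi$.

The corresponding triple $(u^N,G^N,\rho^N)$ satisfies~\eqref{D2}. With $R_N$ in place of $\Re$, it also satisfies~\eqref{D1} for $\varphi=w_1,\dots,w_N$, and~\eqref{D3} with equality.

\subsection{Proof of Theorem~\ref{th:exist}}

By~\eqref{eq:apriori}, we can extract a subsequence such that, on each bounded time interval,
\begin{itemize}
\item $z^N\rightharpoonup u-U$ in $L^2(V)$;
\item $G^N\to G$ weakly-$*$ in $L^\infty(\Gs)$;
\item $B^N\to B$ weakly-$*$ in the dual of $L^1(C(\overline\Omega))$.
\end{itemize}
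Define $\rho$ by~\eqref{eq:B}. It is nonnegative, because $\int\theta(t)\|G^T\xi\|_m^2\d t$ is weakly lower semicontinuous for all $\theta\ge0$ and all continuous vector fields $\xi$.

\smallskip\noindent{\bf Momentum and energy --}
If $\Re>0$, the functions $\int u^N\cdot w_j$ are equicontinuous in time for each $j$. Together with the bound in $L^2(H^1)$, this gives $u^N\to u$ in $L^2(L^2)$. If $\Re=0$, all terms containing $R_N$ tend to zero in $L^1$ in time. In both cases we obtain~\eqref{D1} for each $w_j$, and then on $\W_0$ by density.

In~\eqref{D3} we write
$$\N^N=\int_\Omega\tr B^N+\langle G^N,(k-1)G^N\rangle-m(0)d|\Omega|.$$
Since $k\ge1$, the middle term is weakly lower semicontinuous, as is $\|\nabla u^N\|^2$. All other terms converge. This proves~\eqref{D3}.

\smallskip\noindent{\bf History equation --}
Let $\eta$ be smooth, with bounded support in $s$. By~\eqref{eq:parts}, the terms of~\eqref{D2} which contain both $z^N$ and $G^N$ add up to $\int_\Omega z^N\cdot Z^N$, where
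$$Z^N_j=\sum_{i,\alpha}\int_0^\infty m\,G^N_{i\alpha}\,(\partial_j\eta_{i\alpha}-\partial_i\eta_{j\alpha})\d s .$$
The sequence $Z^N$ is bounded in $L^\infty(L^2)$. For smooth $\chi$, the integral $\int Z^N\cdot\chi$ has the form $\langle G^N,\widetilde\eta\rangle$ with $\widetilde\eta\in\Y$, so it is equicontinuous in time by~\eqref{D2}. Thus $Z^N$ converges in $C(L^2_{\rm weak})$, and therefore strongly in $L^2(H^{-1})$. Its product with $z^N$ passes to the limit. Using~\eqref{eq:parts} again, we obtain~\eqref{D2} for smooth $\eta$, and then on $\Y$ by density.
\cqfd

\section{The relative energy inequality}\label{s:rel}

In this section $\ub$ need not solve the momentum equation. Let $\overline\M$ be the form $\M$ built from $(\ub,\Bb)$. It vanishes on $V$ when $\ub$ is a steady flow. We keep the notation~\eqref{eq:E}, write $\gamma_\alpha$ for the columns of $\Gamma$, and set
$$\Xi=\rho+\int_0^\infty m\,\Gamma\Gamma^T\d s,\qquad\Hc_1=\langle\Gamma,k\Gamma\rangle+\int_{\overline\Omega}\tr\rho .$$
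Then $\Xi\ge0$ and $\int\tr\Xi=\Hc\le\Hc_1$.

\begin{proposition}\label{prop:rel}
Let $\ub\in U+\W_0$ with $\Gb\in\Y$. Every dissipative solution satisfies
\begin{equation}\label{eq:rel}
\begin{aligned}
\E'+(1-\omega)\|\nabla v\|^2+\frac{\omega}{2\We^2}\Hc_1\le{}&\overline\M(v)-\Re\int_\Omega v\cdot\Db v+\frac\omega\We\int_{\overline\Omega}\Db:\Xi\\
&+\frac\omega\We\sum_\alpha\int_0^\infty\!\!\int_\Omega m\;v\cdot A_\alpha\gamma_\alpha .
\end{aligned}
\end{equation}
The sum of the last two terms is at most $\frac\omega\We\big(\Lambda\Hc+K\|\nabla v\|\Hc^{1/2}\big)$.
\end{proposition}

\proof
We have $\Hc=\int\tr B-2\langle G,\Gb\rangle+\|\Gb\|_m^2$, and the last term is constant in time.

\smallskip\noindent{\bf Energy --}
Subtracting~\eqref{D1} with $\varphi=\ub-U$ from~\eqref{D3} shows that~\eqref{D3} holds with $\ub$ in place of $U$. We insert the identities $\int u\otimes u:\nabla\ub=\int(u\cdot\nabla\ub)\cdot v$ and
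$$\int_\Omega f\cdot v=\overline\M(v)+\Re\int_\Omega(\ub\cdot\nabla\ub)\cdot v+(1-\omega)\int_\Omega\nabla\ub:\nabla v+\frac\omega\We\int_\Omega\Bb:\nabla v .$$
This gives
\begin{equation}\label{eq:step1}
\E'+(1-\omega)\|\nabla v\|^2\le\overline\M(v)-\Re\int_\Omega v\cdot\Db v+\frac\omega\We J,
\end{equation}
where
$$J=\int_{\overline\Omega}B:\Db+\int_\Omega\Bb:\nabla v-\frac{\N}{2\We}-\frac{\mathrm d}{\mathrm dt}\langle G,\Gb\rangle .$$

\noindent{\bf Cross term --}
Take $\eta=\Gb$ in~\eqref{D2}, and replace $\partial_s\Gb$ by its value from~\eqref{eq:Gbar}:
\begin{equation}\label{eq:step2}
\frac{\mathrm d}{\mathrm dt}\langle G,\Gb\rangle=\frac{m(0)d|\Omega|-\langle G,k\Gb\rangle}{\We}+2\langle G,\Db\,\Gb\rangle+\langle G,v\cdot\nabla\Gb\rangle+\langle(\nabla v)G,\Gb\rangle .
\end{equation}
Multiplying~\eqref{eq:Gbar} by $m\Gb$ and integrating by parts in $s$, we also find
\begin{equation}\label{eq:step3}
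\langle\Gb,k\Gb\rangle-m(0)d|\Omega|=2\We\int_\Omega\Bb:\Db .
\end{equation}

\noindent{\bf Computation of $J$ --}
We substitute~\eqref{eq:step2} into $J$ and sort the terms into three groups. By~\eqref{eq:step3}, those with a factor $1/\We$ add up to
$$-\frac1{2\We}\Big(\langle G,kG\rangle-2\langle G,k\Gb\rangle+\int_{\overline\Omega}\tr\rho+m(0)d|\Omega|\Big)=-\frac{\Hc_1}{2\We}+\int_\Omega\Bb:\Db .$$
The terms containing $\Db$, including the one just produced, give
$$\int_{\overline\Omega}(B+\Bb):\Db-2\langle G,\Db\,\Gb\rangle=\int_{\overline\Omega}\Db:\Xi .$$
Finally, $\int\Bb:\nabla v=\langle(\nabla v)\Gb,\Gb\rangle$ and $\langle\Gb,v\cdot\nabla\Gb\rangle=0$. The terms containing $v$ therefore reduce to
$$-\langle(\nabla v)\Gamma,\Gb\rangle-\langle\Gamma,v\cdot\nabla\Gb\rangle .$$
The columns of $\Gb$ are push-forwards of constant vectors, so each $\gamma_\alpha$ is divergence free. By~\eqref{eq:parts}, the last expression equals
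$$\sum_\alpha\int_0^\infty\!\!\int_\Omega m\,\big(v\cdot(\nabla\overline g_\alpha)\gamma_\alpha-\gamma_\alpha\cdot(\nabla\overline g_\alpha)v\big)=\sum_\alpha\int_0^\infty\!\!\int_\Omega m\;v\cdot A_\alpha\gamma_\alpha .$$
Together with~\eqref{eq:step1}, this proves~\eqref{eq:rel}. The final assertion follows from $\Xi\ge0$, the skew symmetry of $A_\alpha$ and the Cauchy--Schwarz inequality.
\cqfd

\section{Proof for the unconditional stability}\label{s:stab}

\subsection{Proof of Theorem~\ref{th:stab}}

For a steady flow, Proposition~\ref{prop:rel} gives
\begin{equation}\label{eq:quad}
\E'+(1-\omega-\Re\,\mu)\|\nabla v\|^2+\frac{\omega(1-2\We\,\Lambda)}{2\We^2}\Hc-\frac{\omega K}{\We}\|\nabla v\|\,\Hc^{1/2}\le0 .
\end{equation}
Condition~\eqref{eq:crit} says exactly that this quadratic form in $(\|\nabla v\|,\Hc^{1/2})$ is positive definite. Thus $\E'+c(\|\nabla v\|^2+\Hc)\le0$ for some $c>0$. By the Poincar\'e inequality, $\E'+\kappa\E\le0$ for some $\kappa>0$.

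Let $t$ be a Lebesgue point of $\E$. Testing the second inequality with approximations of $t'\mapsto e^{\kappa t'}\mathbf 1_{[0,t]}(t')$ gives $\E(t)\le\E_0e^{-\kappa t}$. The first inequality gives $c\int_t^T\|\nabla v\|^2\le\E(t)$. This proves~\eqref{eq:decay}.

If $(u,B)$ is steady or periodic in time, then~\eqref{eq:decay} and~\eqref{eq:BH} force $u=\ub$ and $B=\Bb$.
\cqfd

\subsection{Proof of Theorem~\ref{th:slow}}

Let $M=\|\ub\|_{W^{2,p}}$. The Sobolev and Poincar\'e inequalities give $\Lambda+\mu\le CM$. For small $M$, Lemma~\ref{lem:app} gives $\Gb\in\Y$ and $K\le C\We\,M$. Hence~\eqref{eq:crit} holds when $M$ is small enough.

For the last assertion, let $B$ be a bounded steady solution of~\eqref{eq:OB} with velocity $\ub$. Duhamel's formula gives, for every $t>0$,
$$B=\int_0^{t/\We}e^{-s}\,\Gb\,\Gb^T\d s+e^{-t/\We}F(t,0)\,\big(B\circ X(0,t)\big)\,F(t,0)^T .$$
The operator norm of $F(t,0)$ is at most $e^{\Lambda t}$, and $2\We\,\Lambda<1$. Letting $t\to\infty$ shows that $B=\Bb$, so $\ub$ is a steady flow in our sense.
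\cqfd

\subsection{A consequence for Hookean dumbbells}

The estimate also gives convergence in the kinetic model of~\cite{JLLO}. Let $m=e^{-s}$ and let $u$ be a strong solution. Let $\psi(t,x)$ be the law of the vector $Q$ which solves, along the particle path through $(t,x)$,
$$\mathrm dQ=\Big((\nabla u)Q-\frac{Q}{2\We}\Big)\mathrm dt+\We^{-1/2}\,\mathrm dW .$$
The initial vector $Q_0$ is independent of the Brownian motion $W$ and has second moment $B_0$. Take $G_0=0$ and $\rho_0=B_0$. Then $\psi(t,x)$ is the law of
$$e^{-t/(2\We)}F(t,0,x)Q_0+\int_0^\infty e^{-s/2}G(s,t,x)\d\widetilde W_s ,$$
where $\widetilde W$ is a Brownian motion independent of $Q_0$. The steady law $\overline\psi(x)$ is that of $\int_0^\infty e^{-s/2}\,\Gb(s,x)\d\widetilde W_s$. We use the same $\widetilde W$ in both, as is done for shear flows in~\cite{JLLO}. It\^o's isometry then bounds the Wasserstein distance:
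$$\int_\Omega W_2^2\big(\psi(t,x),\overline\psi(x)\big)\d x\le\Hc(t).$$
Under~\eqref{eq:crit}, the right-hand side decays exponentially for as long as the strong solution exists.

\section{Proof for small Weissenberg numbers}\label{s:We}

We prove Theorem~\ref{th:We}. The constants $c$ and $C$ may depend on $\Omega$, $p$, $m$, $\Re$, $\omega$, $U$, $M$ and $\delta$. They do not depend on $\We$ or on the solution. We take $\We\le1$ small enough for Lemma~\ref{lem:app} to apply to both $\ub$ and $U$.

\subsection{An absorbing set}

By~\eqref{eq:app2} and the steady momentum equation, $|\int f\cdot\varphi|\le C\|\nabla\varphi\|$ for $\varphi\in V$.

Apply Proposition~\ref{prop:rel} with the reference field $U$, and mark the corresponding quantities with the index $U$. Lemma~\ref{lem:app} gives $K_U\le C\We$ and $|\overline\M_U(\varphi)|\le C\|\nabla\varphi\|$ on $V$. Since $\Re\,\mu(U)<1-\omega$, Young's inequality gives, for small $\We$,
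$$\E_U'+c\big(\|\nabla(u-U)\|^2+\We^{-2}\Hc_U\big)\le C .$$
Hence $\E_U'+c\,\E_U\le C$. The steady histories of $U$ and $\ub$ differ by at most $C\We$ in the norm $\|\cdot\|_m$. Consequently there is a time $t_0$, which depends on the data, such that
\begin{equation}\label{eq:ball}
\|v(t)\|^2+\Hc(t)\le C\qquad\text{for almost every }t>t_0 .
\end{equation}
From now on we work on $(t_0,\infty)$, and we write $\mathcal D=\|\nabla v\|^2+\We^{-2}\Hc_1$.

\subsection{Reduction to finitely many modes}

Let $\varphi$ be the projection of $v$ onto the first $n$ eigenfunctions of the Stokes operator. These belong to $\W_0$. If $\lambda_j$ denotes the $j$th eigenvalue, then
$$\int_\Omega\nabla v:\nabla\varphi=\|\nabla\varphi\|^2\le\|\nabla v\|^2,\qquad\|v-\varphi\|\le\lambda_{n+1}^{-1/2}\|\nabla v\| .$$
We fix $n$, independently of $\We$, so large that
$$-\Re\int_\Omega v\cdot\Db v\le(1-\delta)\nu\|\nabla\varphi\|^2+\frac{\delta(1-\omega)}2\|\nabla v\|^2 .$$
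For this $n$ we have $\|\varphi\|_{W^{2,p}}\le C\|v\|$.

Since $\Lambda\le C$ and $K\le C\We$, the last two terms of~\eqref{eq:rel} are at most $C\We\,\mathcal D$. Recalling that $\nu=1-\omega+\omega\nu_p$, we obtain
\begin{equation}\label{eq:low}
\E'+\frac{\delta(1-\omega)}2\|\nabla v\|^2+\frac{\omega}{2\We^2}\Hc_1\le(1-\delta)\,\omega\nu_p\|\nabla\varphi\|^2+C\We\,\mathcal D .
\end{equation}

\subsection{The polymer viscosity on the low modes}

Define
$$h(s)=s+\frac1{m(s)}\int_s^\infty m,\qquad Y(t)=\langle\Gamma,h\nabla\varphi\rangle .$$
Assumption (A) and integration by parts give
$$0\le h\le1+s,\qquad h'-kh=-sk,\qquad\int_0^\infty mh=\int_0^\infty s^2km=2\nu_p .$$
In particular $\eta=h\nabla\varphi$ belongs to $\Y$, and
\begin{equation}\label{eq:Y}
|Y|\le C\Hc^{1/2}\|v\|\le C\We^{1/2}\E .
\end{equation}

\begin{lemma}\label{lem:Y}
On $(t_0,\infty)$ we have $\displaystyle\nu_p\|\nabla\varphi\|^2\le Y'+\frac{\Hc_1}{2\We^2}+C\We\,\mathcal D$.
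\end{lemma}

\proof
By~\eqref{D1} and~\eqref{D2}, $Y$ is a finite sum of products of locally absolutely continuous functions. The pair $(\ub,\Gb)$ also satisfies~\eqref{D2}. Subtracting the two identities gives
$$Y'=-\frac1\We\langle\Gamma,sk\nabla\varphi\rangle+\langle(\nabla v)\Gb,\eta\rangle+\langle\Gb,v\cdot\nabla\eta\rangle+r,$$
where
$$r=\langle\Gamma,u\cdot\nabla\eta\rangle+\langle(\nabla u)\Gamma,\eta\rangle+\langle\Gamma,h\nabla\partial_t\varphi\rangle .$$
By Young's inequality, the first term of $Y'$ is at least $-\Hc_1/(2\We^2)-\nu_p\|\nabla\varphi\|^2$.

If $\Gb$ is replaced by $I$, the second term becomes $2\nu_p\|\nabla\varphi\|^2$, and the third vanishes because $\div\varphi=0$. By~\eqref{eq:app1}, this replacement costs at most $C\We\|\nabla v\|^2$.

It remains to bound $r$. From~\eqref{D1}, the steady equation, \eqref{eq:BH} and~\eqref{eq:ball},
$$\|\partial_t\varphi\|_{W^{2,p}}\le C\Big(\|\nabla v\|+\|v\|^2+\frac1\We\int_{\overline\Omega}|B-\Bb|\Big)\le C\Big(\|\nabla v\|+\frac{\Hc^{1/2}}{\We}\Big).$$
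The first two terms of $r$ are bounded by $C\Hc^{1/2}(1+\|\nabla v\|)\|v\|$, which is at most $C\Hc^{1/2}\|\nabla v\|$ by~\eqref{eq:ball}. Therefore
$$|r|\le C\big(\Hc^{1/2}\|\nabla v\|+\Hc/\We\big)\le C\We\,\mathcal D ,$$
and the lemma follows.
\cqfd

\subsection{Proof of Theorem~\ref{th:We}}

Let $\mathcal F=\E-(1-\delta)\omega Y$. Inserting Lemma~\ref{lem:Y} into~\eqref{eq:low} gives
$$\mathcal F'+\frac{\delta(1-\omega)}2\|\nabla v\|^2+\frac{\delta\omega}{2\We^2}\Hc_1\le C\We\,\mathcal D .$$
For small $\We$, the right-hand side is absorbed by the left, and~\eqref{eq:Y} gives $\E/2\le\mathcal F\le2\E$. Since $\mathcal D\ge c\,\E$, we obtain $\mathcal F'+\kappa\mathcal F\le0$ on $(t_0,\infty)$, with $\kappa$ independent of $\We$ and of the solution.
\cqfd

\section{Conclusion}\label{s:concl}

When the distance to a steady flow is measured on deformation histories, Serrin's theory carries over to Oldroyd-B and Lodge fluids. Slow steady flows are unique and attract every motion of finite energy. Three points are not settled here.
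\begin{itemize}
\item[$\bullet$] A dissipative solution may carry a defect measure. Under~\eqref{eq:crit} its mass decays exponentially, but we do not prove that it vanishes, nor that strong solutions are global.
\item[$\bullet$] The method needs $2\We\,\Lambda<1$. For the Oldroyd-B fluid this restriction is necessary if $\Lambda$ is attained at a stagnation point where $\nabla\ub$ is symmetric, since otherwise $\Bb$ is infinite there. For parallel flows with larger $\We$, we obtain no information on strong solutions.
\item[$\bullet$] We assumed impermeable walls. With inflow, the histories prescribed at the inlet need not have divergence-free columns, so~\eqref{eq:parts} may fail.
\end{itemize}

\appendix

\section{Estimates for the steady history}

The following lemma is a variant of the stationary estimate in~\cite{Chupin}.

\begin{lemma}\label{lem:app}
There are $c_0,C>0$, depending only on $\Omega$, $p$ and $m$, with the following property. If $\ub\in\W$, $\|\ub\|_{W^{2,p}}\le M$ and $\We\,M\le c_0$, then $\Gb\in\Y$ and
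\begin{gather}
\|\Gb(s)-I\|_{W^{1,p}}\le C\We\,M\,s\,e^{s/8},\label{eq:app1}\\
K+\|\Bb-I\|_{W^{1,p}}\le C\We\,M.\label{eq:app2}
\end{gather}
\end{lemma}

\proof
The field $\Theta=\Gb-I$ solves
$$\We^{-1}\partial_s\Theta+\ub\cdot\nabla\Theta=(\nabla\ub)\Theta+\nabla\ub,\qquad\Theta|_{s=0}=0 .$$
We perform the $L^p$ estimate on this equation and on its gradient; it is justified by regularization, as in~\cite{FGO}. The transport terms integrate to zero, because $\ub$ is divergence free and tangent to the walls. Since $W^{1,p}$ is an algebra contained in $L^\infty$,
$$\frac{\mathrm d}{\mathrm ds}\|\Theta\|_{W^{1,p}}\le C_0\We\,M\big(1+\|\Theta\|_{W^{1,p}}\big).$$
Thus $\|\Theta(s)\|_{W^{1,p}}\le e^{C_0\We Ms}-1$, which gives~\eqref{eq:app1} with $c_0=1/(8C_0)$.

The equation then bounds $\partial_s\Gb$ in $L^p$. Since $m(s)\le m(0)e^{-s}$, we get $\Gb\in\Y$. Finally,
$$\|A_\alpha v\|\le C\|\nabla\Theta\|_{L^p}\|\nabla v\|\qquad\text{and}\qquad\Bb-I=\int_0^\infty m\,(\Theta+\Theta^T+\Theta\Theta^T)\d s ,$$
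and~\eqref{eq:app2} follows by integration in $s$.
\cqfd

\begin{thebibliography}{99}

\bibitem{BW} J.~Binns and A.~Wynn. Global stability of Oldroyd-B fluids in plane Couette flow. {\em J. Non-Newtonian Fluid Mech.}, 324, 2024.

\bibitem{Chupin} L.~Chupin. Existence results for integral viscoelastic fluids. arXiv preprint, November 2011.

\bibitem{Dafermos} C.~M. Dafermos. The second law of thermodynamics and stability. {\em Arch. Rational Mech. Anal.}, 70:167--179, 1979.

\bibitem{DS} T.~Debiec and E.~S\"uli. On a class of generalised solutions to the kinetic Hookean dumbbell model for incompressible dilute polymeric fluids: existence and macroscopic closure. {\em Arch. Ration. Mech. Anal.}, 2025.

\bibitem{DES} C.~R. Doering, B.~Eckhardt and J.~Schumacher. Failure of energy stability in Oldroyd-B fluids at arbitrarily low Reynolds numbers. {\em J. Non-Newtonian Fluid Mech.}, 135:92--96, 2006.

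\bibitem{DPT} M.~Dostal\'{\i}k, V.~Pr\r{u}\v{s}a and K.~T\r{u}ma. Finite amplitude stability of internal steady flows of the Giesekus viscoelastic rate-type fluid. {\em Entropy}, 21:1219, 2019.

\bibitem{FGO} E.~Fern\'andez-Cara, F.~Guill\'en and R.~R. Ortega. Some theoretical results concerning non-Newtonian fluids of the Oldroyd kind. {\em Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4)}, 26:1--29, 1998.

\bibitem{GS1} C.~Guillop\'e and J.-C. Saut. Existence results for the flow of viscoelastic fluids with a differential constitutive law. {\em Nonlinear Anal.}, 15:849--869, 1990.

\bibitem{GS2} C.~Guillop\'e and J.-C. Saut. Global existence and one-dimensional nonlinear stability of shearing motions of viscoelastic fluids of Oldroyd type. {\em RAIRO Mod\'el. Math. Anal. Num\'er.}, 24:369--401, 1990.

\bibitem{HL} D.~Hu and T.~Leli\`evre. New entropy estimates for the Oldroyd-B model and related models. {\em Commun. Math. Sci.}, 5:909--916, 2007.

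\bibitem{HW} X.~Hu and H.~Wu. Long-time behavior and weak-strong uniqueness for incompressible viscoelastic flows. {\em Discrete Contin. Dyn. Syst.}, 35, 2015.

\bibitem{JLLO} B.~Jourdain, C.~Le Bris, T.~Leli\`evre and F.~Otto. Long-time asymptotics of a multiscale model for polymeric fluid flows. {\em Arch. Ration. Mech. Anal.}, 181:97--148, 2006.

\bibitem{Kalousek} M.~Kalousek. On dissipative solutions to a system arising in viscoelasticity. {\em J. Math. Fluid Mech.}, 21, 2019.

\bibitem{Lodge} A.~S. Lodge. {\em Elastic Liquids}. Academic Press, 1964.

\bibitem{LLY} Y.~Lu, C.~Liang and Z.~Yin. Global well-posedness for the 3-D inviscid Oldroyd-B model with fractional stress diffusion. arXiv:2610.21473, 2026.

\bibitem{OP} G.~I. Ogilvie and M.~R.~E. Proctor. On the relation between viscoelastic and magnetohydrodynamic flows and their instabilities. {\em J. Fluid Mech.}, 476:389--409, 2003.

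\bibitem{Renardy85} M.~Renardy. Existence of slow steady flows of viscoelastic fluids with differential constitutive equations. {\em Z. Angew. Math. Mech.}, 65:449--451, 1985.

\bibitem{Renardy88} M.~Renardy. Existence of slow steady flows of viscoelastic fluids of integral type. {\em Z. Angew. Math. Mech.}, 68, 1988.

\bibitem{Renardy95} M.~Renardy. Nonlinear stability of flows of Jeffreys fluids at low Weissenberg numbers. {\em Arch. Rational Mech. Anal.}, 132:37--48, 1995.

\bibitem{Serrin} J.~Serrin. On the stability of viscous fluid motions. {\em Arch. Rational Mech. Anal.}, 3:1--13, 1959.

\end{thebibliography}

\end{document}
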